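\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{\mathbb C}
\def\OO{\mathbb O}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\cH{\mathcal H}
\def\fe{\mathfrak e}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\ft{\mathfrak t}
\def\fc{\mathfrak c}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\one{\mathbf 1}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Octonionic signs and models of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manivel found models of $\fe_7$ and $\fe_8$ graded over the octonions, in
which these algebras appear as Fano planes of subalgebras. He derived them
from the triality construction of the Magic Square. We give a short direct
proof. The multiplication table of the octonions, corrected by one explicit
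sign, defines an associative multiplication over the root lattice of $E_8$.
The Jacobi identity, the two models with their brackets, and the minimal
representation of $\fe_7$ all follow, with no use of triality and no table
to compute.
\end{abstract}

\maketitle

\section{Introduction}

The octonions have long been used to build the exceptional Lie algebras,
mostly through Jordan algebras or triality. In his study of the $28$
bitangents to a plane quartic, Manivel \cite{man} met them in a different
role. The algebras $\fe_7$ and $\fe_8$ can be assembled from copies of
$\fsl_2$ and of its natural module, and the octonions then supply the grading
and the signs.

Let $F=\FF_2^3$, whose nonzero vectors are the points of the Fano plane. The
Cayley algebra $\OO$ has a standard basis $(e_a)_{a\in F}$ such that
$$e_ae_b=\theta(a,b)\,e_{a+b},\qquad \theta(a,b)=\pm1.$$
Here $e_0=1$, and the other $e_a$ anticommute and have square $-1$. Following
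\cite{man}, an {\it $\OO$-grading} of a Lie algebra is a decomposition
$\bigoplus_{a\in F}\fh_ae_a$ with $[\fh_a,\fh_b]\subset\fh_{a+b}$. Given a
two-dimensional space $A_\ell$ for each line $\ell$ of the Fano plane,
Manivel's model of $\fe_7$ and of its minimal representation $V$ is
\begin{align*}
\fe_7&=\Big(\prod_\ell\fsl(A_\ell)\Big)e_0\;\oplus\;
\bigoplus_{a\ne0}\Big(\bigotimes_{\ell\not\ni a}A_\ell\Big)e_a,\\
V&=\bigoplus_{a\ne0}\Big(\bigotimes_{\ell\ni a}A_\ell\Big)e_a.
\end{align*}
To bracket elements of two different tensor products, one contracts the
common factors and multiplies the octonions. With an eighth space one gets a
model of $\fe_8$, in which the points of the Fano plane carry copies of
$\fso_8\times\fso_8$ and its lines carry copies of $\fso_{16}$. These are
Theorems 4 and 9 of \cite{man}.

Why should a nonassociative multiplication produce the Jacobi identity? The
aim of this note is to give an answer which is also a proof of both theorems.
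Write the root lattice of $E_8$ inside $\ZZ^8$, by means of the Hamming code.
Each lattice vector $\lambda$ then determines some $a\in F$. If $\mu$
determines $b$, we consider the sign
$$\eps(\lambda,\mu)=\theta(a,b)\,(-1)^{\sum_i\lfloor\lambda_i/2\rfloor\mu_i}.$$
The first factor fails to be a cocycle because $\OO$ is not associative. The
second fails because integer parts are not additive. The two defects are
equal, so $\eps$ is a cocycle, and it defines a Chevalley basis of $\fe_8$.
In that basis the second factor is just the contraction of tensors, and the
models can be read off (Theorems \ref{e8} and \ref{e7}).

We use only the alternativity of $\OO$ and textbook facts on semisimple Lie
algebras \cite{bou}. The existence of $\fe_8$ is not assumed. Two lines of
earlier work should be compared with this approach.

\smallskip\noindent{\bf Triality.}
The proof in \cite{man} starts from the triality model of the Magic Square
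(see \cite{LM}), and inserts in it the decompositions of $\fso_8$ and of its
three eight-dimensional modules under $\fsl_2^4$. For $\fe_7$, the octonionic
signs are then shown to satisfy the relations that the Jacobi identity imposes
on triangles. Elduque \cite{eld} obtained the models at the same time, with
complete brackets. He starts from a triality construction, rewrites the
para-octonions and local triality in terms of $\fsl_2$-modules, tabulates the
resulting constants, and recognizes the tables of $\OO$ and $\OO\oplus\OO$.
Cunha and Elduque \cite{CE} recast this in the language of codes, taking the
constants from \cite{eld}. In our proof the Magic Square, triality and the
tables are all replaced by Lemma \ref{cocycle}.

\smallskip\noindent{\bf Codes and lattices.}
The passage from the Hamming code to the root system $E_8$ is classical
\cite{CS}. It is also known that the decompositions above can be read off from
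roots and weights, with the constants in the bracket left undetermined; see
\cite[\S3]{CE}, \cite{CvG} and \cite[Theorem 1.1]{CDG}. The construction of a
Lie algebra from a cocycle on its root lattice is the one of Frenkel and Kac
\cite{FK}, \cite[Chapter 6]{FLM}; we include its short proof. Lemma \ref{oct}
says that the octonions obey the rules of a code loop in the sense of Griess
\cite{gri} (see also \cite{AM} and \cite[Lemma 3]{man}). A related sign
appears in the theory of vertex algebras, where extensions of tensor powers of
$\fsl_2$ at level one are governed by doubly even codes (see e.g.\ \cite{ten}).
Our contribution is the explicit cocycle $\eps$, which we have not found in the
literature, and the proof that it yields.

\section{Octonions and the root lattice}

\subsection*{The Hamming code}
Let $P$ be the set of the eight linear forms on $F$. Its nonzero elements are
identified with the lines of the Fano plane, through their kernels. Let $\cH$
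consist of the sixteen sets
$$S_a=\{i\in P,\ i(a)=1\},\qquad S'_a=\{i\in P,\ i(a)=0\}\qquad(a\in F).$$
We call $a$ the {\it direction} of $S_a$ and of $S'_a$. These sets are the
supports of the affine functions on $P$. So $\cH$ is a group for the symmetric
difference $S+T$, and the direction is a homomorphism $\cH\to F$. Besides
$\emptyset$ and $P$, it contains fourteen {\it quadruples}. Two distinct
quadruples are complementary or have two elements in common.

\begin{lemm}\label{oct}
If $S,T,U\in\cH$ have directions $a,b,c$, then
$$e_ae_b=(-1)^{|S\cap T|/2}\,e_be_a,\qquad
(e_ae_b)e_c=(-1)^{|S\cap T\cap U|}\,e_a(e_be_c).$$
\end{lemm}

\begin{proof}
The set $S\cap T$ is defined by two affine equations in $P\simeq\FF_2^3$. Its
cardinality is $2$ if $a,b$ are independent, and a multiple of $4$ otherwise.
This gives the first formula. Likewise $|S\cap T\cap U|$ is $1$ if $a,b,c$ are
independent, and is even otherwise. In the dependent case $x=e_a$, $y=e_b$,
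$z=e_c$ lie in a quaternion algebra, and associate. In the independent case
$y$ anticommutes with $z$, $xz$ and $x$, so the linearized alternative laws
give $(xy)z=-(xz)y=y(xz)=-x(yz)$.
\end{proof}

Let $(u_i)_{i\in P}$ be the canonical basis of $\ZZ^P$, and $\lambda\cdot\mu$
the usual dot product. Any $\lambda\in\ZZ^P$ can be written uniquely as
$$\lambda=2\lambda'+\one_S,\qquad \lambda'\in\ZZ^P,\quad S\subset P,$$
where $\one_S=\sum_{i\in S}u_i$. We call $S$ the {\it odd set} of $\lambda$.
Let $\Lambda$ be the lattice of vectors whose odd set belongs to $\cH$, with
the scalar product $(\lambda,\mu)=\frac12\lambda\cdot\mu$. It is even, since
$\lambda\cdot\lambda\equiv|S|\equiv0$ modulo $4$. So its vectors of square $2$
form a simply laced root system $\Phi$. They are
$$\pm2u_i\quad(i\in P),\qquad\sum_{i\in S}\pm u_i\quad(S\text{ a quadruple}).$$
There are $16+14\times16=240$ of them and the rank is $8$, so $\Phi$ has type
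$E_8$.

\subsection*{An associative multiplication}
Take symbols $X_\lambda$, $\lambda\in\Lambda$. If the odd sets of
$\lambda,\mu$ have directions $a,b$, we let
\begin{equation}\label{sign}
X_\lambda X_\mu=\eps(\lambda,\mu)X_{\lambda+\mu},\qquad
\eps(\lambda,\mu)=\theta(a,b)\,(-1)^{\lambda'\cdot\mu}.
\end{equation}
Note that $X_0$ is a unit. The next lemma is the key to everything else.

\begin{lemm}\label{cocycle}
This product is associative, and
$X_\lambda X_\mu=(-1)^{(\lambda,\mu)}X_\mu X_\lambda$.
\end{lemm}

\begin{proof}
Let $\lambda,\mu,\nu$ have odd sets $S,T,U$. The rule for carries reads
$(\lambda+\mu)'=\lambda'+\mu'+\one_{S\cap T}$. So the exponents of $-1$ in
$(X_\lambda X_\mu)X_\nu$ and $X_\lambda(X_\mu X_\nu)$ differ by
$$\lambda'\cdot\mu+(\lambda+\mu)'\cdot\nu-\mu'\cdot\nu-\lambda'\cdot(\mu+\nu)
=\one_{S\cap T}\cdot\nu\equiv|S\cap T\cap U|\pmod 2.$$
By Lemma \ref{oct}, the octonionic factors differ by the same sign. This
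proves associativity. Next, expanding
$\frac12(2\lambda'+\one_S)\cdot(2\mu'+\one_T)$ gives
$$(\lambda,\mu)\equiv\lambda'\cdot\mu+\mu'\cdot\lambda+|S\cap T|/2\pmod 2,$$
and Lemma \ref{oct} yields the commutation rule.
\end{proof}

\subsection*{The Jacobi identity}
Let $\ft=\Lambda\otimes\CC$ and $\fg=\ft\oplus\bigoplus_{\a\in\Phi}\CC X_\a$.
We put $[\ft,\ft]=0$ and $[h,X_\a]=-[X_\a,h]=(h,\a)X_\a$ for $h\in\ft$. For
two roots we put
\begin{equation}\label{chev}
[X_\a,X_\b]=\begin{cases}
X_\a X_\b&\text{if $(\a,\b)=-1$, that is, $\a+\b\in\Phi$,}\\
\eps(\a,\b)\,\a&\text{if $(\a,\b)=-2$, that is, $\a+\b=0$,}\\
0&\text{if $(\a,\b)\ge0$.}
\end{cases}
\end{equation}

\begin{prop}\label{lie}
This bracket makes $\fg$ a simple Lie algebra of type $E_8$. For any
irreducible root subsystem $\Psi\subset\Phi$, the vectors $\a$ and $X_\a$,
$\a\in\Psi$, span a simple subalgebra with root system $\Psi$.
\end{prop}

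\begin{proof}
The bracket is skew-symmetric by Lemma \ref{cocycle}. It is graded by
$\Lambda$, so $\ft$ acts by derivations. It remains to see that
$$J=[[X_\a,X_\b],X_\g]+[[X_\b,X_\g],X_\a]+[[X_\g,X_\a],X_\b]$$
vanishes. As $J$ is alternating and has degree $\a+\b+\g$, we may suppose that
the three roots are distinct, and that their sum is zero or a root. Let
$p=(\a,\b)$, $q=(\b,\g)$, $r=(\g,\a)$ and $M=X_\a X_\b X_\g$. Lemma
\ref{cocycle} gives $X_\b X_\g X_\a=(-1)^{p+r}M$.

If the sum is zero, then $p=q=r=-1$. So $M=\pm X_0$ is invariant under cyclic
permutations, and $\pm J=(\a+\b)+(\b+\g)+(\g+\a)=0$.

If the sum is a root, then $p+q+r=-2$. After permuting the roots, $(p,q,r)$ is
one of $(-1,-1,0)$, $(-2,-1,1)$, $(-2,0,0)$. In the first two cases the terms
of $J$ are $M$, $-M$ and $0$. In the last case they all vanish.

Finally, the span attached to $\Psi$ is a subalgebra, since for $(\a,\b)=-1$
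the root $\a+\b$ is a reflection of $\b$. A nonzero ideal of it is stable
under the span of $\Psi$, hence contains some $X_\a$. It then contains $\a$,
and every $X_\b$ with $\b\in\Psi$ and $(\a,\b)\ne0$. By irreducibility it is
the whole subalgebra. The span of $\Psi$ is visibly a Cartan subalgebra, with
roots $\Psi$.
\end{proof}

\section{The octonionic models}

\subsection*{From roots to tensors}
For each $i\in P$, let $A_i$ be a copy of $\CC^2$, with basis $v^+,v^-$ and
symplectic form $\omega$ such that $\omega(v^+,v^-)=1$. The standard basis
$E_i,F_i,H_i$ of $\fsl(A_i)$ satisfies $E_iv^-=v^+$, $F_iv^+=v^-$ and
$H_iv^\pm=\pm v^\pm$. For $x,y\in A_i$, define $x\circ y\in\fsl(A_i)$ by
$$(x\circ y)z=\tfrac12\big(\omega(x,z)y+\omega(y,z)x\big).$$
For a quadruple $S$, let $A_S=\bigotimes_{i\in S}A_i$, each factor being
labelled by its index. We now rename the basis of $\fg$:
$$X_{2u_i}=-E_i,\qquad X_{-2u_i}=-F_i,\qquad 2u_i=H_i,\qquad
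X_\a=\Big(\bigotimes_{i\in S}v^{\a_i}\Big)e_a,$$
the last formula being for a root $\a$ whose odd set is a quadruple $S$ of
direction $a$. As a vector space, $\fg$ becomes
\begin{equation}\label{model}
\fg=\bigoplus_{a\in F}\fh_ae_a,\qquad\fh_0=\prod_{i\in P}\fsl(A_i),\qquad
\fh_a=A_{S_a}\oplus A_{S'_a}\quad(a\ne0).
\end{equation}

\begin{prop}\label{bracket}
The product $\fh_0$ is a subalgebra, and it acts on each $A_S$ in the natural
way. Let $S,T$ be quadruples of directions $a,b$, and let
$x=\otimes x_i\in A_S$ and $y=\otimes y_i\in A_T$. If $S\cap T=\emptyset$,
then $[xe_a,ye_b]=0$. Otherwise,
\begin{align}
[xe_a,ye_b]&=\prod_{i\in S\cap T}\omega(x_i,y_i)\,
\Big(\bigotimes_{i\in S\setminus T}x_i\otimes
\bigotimes_{i\in T\setminus S}y_i\Big)\,e_ae_b&&\text{if }S\ne T,\label{ST}\\
[xe_a,ye_a]&=\sum_{i\in S}\Big(\prod_{j\in S\setminus\{i\}}
\omega(x_j,y_j)\Big)\,x_i\circ y_i&&\text{if }S=T.\label{SS}
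\end{align}
\end{prop}

\begin{proof}
For $s=\pm1$, formula \eqref{sign} gives $\eps(2su_i,\mu)=(-1)^{\mu_i}$. Hence
$[E_i,F_i]=H_i$, and $[-X_{2su_i},X_\a]=X_{\a+2su_i}$ when $\a_i=-s$. Also
$[H_i,X_\a]=\a_iX_\a$ for every root $\a$, and the other brackets of $E_i$ or
$F_i$ with root vectors vanish. This is the first assertion.

For the rest we may take $xe_a=X_\a$ and $ye_b=X_\b$. If $S\cap T=\emptyset$,
then $(\a,\b)=0$ and the bracket is zero. In general, $\a'_i=-1$ where
$\a_i=-1$, and $\a'_i=0$ elsewhere, so that
$$\eps(\a,\b)=\theta(a,b)\prod_{i\in S\cap T}\a_i.$$
On the other hand, for $i\in S\cap T$, the number $\omega(x_i,y_i)$ is $\a_i$
if $\b_i=-\a_i$, and $0$ if $\b_i=\a_i$.

Suppose that $|S\cap T|=2$. If $\a$ and $\b$ are opposite on $S\cap T$, then
$(\a,\b)=-1$ and both sides of \eqref{ST} equal $\eps(\a,\b)X_{\a+\b}$. If
not, both sides are zero.

Suppose that $S=T$, so that $\theta(a,a)=-1$. In $\fsl(A_i)$ we have
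$$v^s\circ v^s=-sX_{2su_i},\qquad v^s\circ v^{-s}=-u_i.$$
If $\b=-\a$, both sides of \eqref{SS} equal $-(\prod_{j\in S}\a_j)\,\a$. If
$\a$ and $\b$ agree at exactly one $i\in S$, both sides equal
$-(\prod_{j\in S}\a_j)X_{2\a_iu_i}$. If they agree at two or more places of
$S$, both sides are zero.
\end{proof}

\subsection*{Points and lines}
Fix a line $\ell$, with equation $k\in P$, and split $P$ into the four pairs
$\{i,i+k\}$. A quadruple has its direction on $\ell$ exactly when it is stable
under translation by $k$. So the six quadruples with direction on $\ell$ are
the six unions of two pairs.

To each pair attach the two vectors $u_i+u_{i+k}$ and $u_i-u_{i+k}$. These
eight vectors form an orthonormal basis of $\ft$. The roots $\pm2u_i$ are the
signed sums of two basis vectors from the same pair. The roots whose odd set is
one of our six quadruples are the signed sums of two basis vectors from
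different pairs. Keeping $m$ of the pairs, we thus get the standard form of the
root system $D_{2m}$, and Proposition \ref{lie} gives:

\begin{lemm}\label{so}
Let $Q$ be a union of $m\ge2$ of the four pairs. The $\fsl(A_i)$ for $i\in Q$,
and the $A_S$ for $S\subset Q$ a union of two pairs, span a copy of
$\fso_{4m}$ in $\fg$.
\end{lemm}

Putting things together, we obtain the first of the two theorems.

\begin{theo}\label{e8}
The decomposition \eqref{model} is an $\OO$-grading of $\fe_8$, with bracket
given by Proposition \ref{bracket}. For each point $a$ and each line $\ell$ of
the Fano plane,
$$\fh_0\oplus\fh_a\simeq\fso_8\times\fso_8,\qquad
\fh_0\oplus\bigoplus_{a\in\ell}\fh_a\simeq\fso_{16}.$$
\end{theo}

\begin{proof}
The first sentence is Propositions \ref{lie} and \ref{bracket}. For a line,
apply Lemma \ref{so} to $Q=P$. For a point $a$, choose a line through it and
apply the lemma to $Q=S_a$ and to $Q=S'_a$. The two copies of $\fso_8$ commute,
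since these sets are disjoint.
\end{proof}

\subsection*{Passing to $\fe_7$}
The zero form $0\in P$ is the only index that is not a line. Sort the roots
according to their coordinate $\a_0$. For $a\ne0$, the set $S_a$ consists of
the four lines that miss $a$, and $S'_a$ consists of $0$ and the three lines
through $a$.

The roots with $\a_0=0$ are those orthogonal to the root $2u_0$, so they form a
system of type $E_7$. They are the $\pm2u_i$ with $i\ne0$ and the roots with
odd set some $S_a$, $a\ne0$. By Proposition \ref{lie} they define a copy of
$\fe_7$.

This subalgebra preserves the span $V$ of the $X_\a$ with $\a_0=1$, because the
bracket is graded by $\Lambda$. These $X_\a$ are the basis tensors of the
$A_{S'_a}$ whose factor in $A_0$ is $v^+$, and we drop that factor from the
notation. The module $V$ is nontrivial and has dimension $7\times8=56$, so it
is the minimal representation.

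Finally, let $\ell$ be a line with equation $k$. The three quadruples $S_a$,
$a\in\ell$, are the unions of two pairs inside $Q=P\setminus\{0,k\}$. We can
apply Lemma \ref{so} to this $Q$, and to each $S_a$. We have proved:

\begin{theo}\label{e7}
The Lie algebra $\fe_7$ has the $\OO$-grading
$$\fe_7=\Big(\prod_\ell\fsl(A_\ell)\Big)e_0\;\oplus\;
\bigoplus_{a\ne0}\Big(\bigotimes_{\ell\not\ni a}A_\ell\Big)e_a,$$
and its minimal representation is
$$V=\bigoplus_{a\ne0}\Big(\bigotimes_{\ell\ni a}A_\ell\Big)e_a.$$
The bracket and the action are both given by Proposition \ref{bracket}. The
component of degree zero spans a copy of $\fso_8\times\fsl_2^3$ with the
component of any point, and a copy of $\fso_{12}\times\fsl_2$ with the three
components of any line.
\end{theo}

In \cite[Theorem 4]{man} the same formulas are written in the dual Fano plane.

\subsection*{An application}
Manivel uses his model to recover Thompson's multiplicative orthogonal
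decomposition of $\fe_8$ \cite[Theorem 10]{man}. The subspaces
$\ft^\pm_{ijkl}$ given there need a small correction: they have dimension eight
and lie in a copy of $\fso_8$, so they are not Cartan subalgebras. Each must be
cut in two, and the halves paired with those from the complementary quadruple.
The argument below is a standard one on gradings; compare
\cite[Proposition 5.29]{eld2}.

Let the quaternion group, generated by
$\left(\begin{smallmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, act on all the
$A_i$ at once. By Proposition \ref{bracket} it acts on $\fg$ by automorphisms.
Its center acts trivially, so we get an action of $(\ZZ/2)^2$, which refines
\eqref{model} into a grading by $(\ZZ/2)^5$.

\begin{prop}
The component of degree zero of this grading vanishes, and the other $31$
components are Cartan subalgebras. They form a multiplicative orthogonal
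decomposition of $\fe_8$.
\end{prop}

\begin{proof}
Each $\fsl(A_i)$ is the sum of the three nontrivial characters of $(\ZZ/2)^2$.
The three nontrivial elements have trace zero on $A_S$, so each character
occurs there four times. Hence the component of degree zero vanishes, and every
other component $\fc$ has dimension eight. It is abelian, since $[\fc,\fc]$ has
degree zero. Distinct components are orthogonal for the Killing form, which is
therefore nondegenerate on $\fc$.

The components are the joint eigenspaces of a group of automorphisms. By
uniqueness of the Jordan decomposition, the nilpotent part of an element of
$\fc$ is again in $\fc$. Being nilpotent and commuting with $\fc$, it is
orthogonal to $\fc$, hence zero. So $\fc$ is toral of dimension eight, and is a
Cartan subalgebra. The bracket of two components lies in a single one because
they come from a grading.
\end{proof}

\begin{thebibliography}{99}

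\bibitem{AM} H. Albuquerque, S. Majid,
{\it Quasialgebra structure of the octonions},
J. Algebra {\bf 220} (1999), 188--224.

\bibitem{bou} N. Bourbaki,
{\it Groupes et alg\`ebres de Lie}, Chapitres IV--VIII, Hermann, 1968 and 1975.

\bibitem{CDG} Y. Cabrera, C. Draper, A. Garv\'{\i}n,
{\it Linear models of the exceptional Lie algebra $\fe_8$},
Rev. Real Acad. Cienc. Exactas Fis. Nat. Ser. A Mat. {\bf 119} (2025), 108;
arXiv:2308.09052.

\bibitem{CvG} B.L. Cerchiai, B. van Geemen,
{\it From qubits to E7}, arXiv:1003.4255.

\bibitem{CS} J.H. Conway, N.J.A. Sloane,
{\it Sphere packings, lattices and groups}, Springer, 1988.

\bibitem{CE} I. Cunha, A. Elduque,
{\it Codes, $S$-structures, and exceptional Lie algebras}, arXiv:1812.08439.

\bibitem{eld} A. Elduque,
{\it The Magic Square and symmetric compositions II},
Rev. Mat. Iberoam. {\bf 23} (2007), 57--84; arXiv:math/0507282.

\bibitem{eld2} A. Elduque,
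{\it Gradings on symmetric composition algebras}, arXiv:0809.1922.

\bibitem{FK} I.B. Frenkel, V.G. Kac,
{\it Basic representations of affine Lie algebras and dual resonance models},
Invent. Math. {\bf 62} (1980), 23--66.

\bibitem{FLM} I. Frenkel, J. Lepowsky, A. Meurman,
{\it Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem{gri} R.L. Griess,
{\it Code loops}, J. Algebra {\bf 100} (1986), 224--234.

\bibitem{LM} J.M. Landsberg, L. Manivel,
{\it Triality, exceptional Lie algebras and Deligne dimension formulas},
Adv. Math. {\bf 171} (2002), 59--85.

\bibitem{man} L. Manivel,
{\it Configurations of lines and models of Lie algebras},
J. Algebra {\bf 304} (2006), 457--486. Our references are to the preprint
arXiv:math/0507118.

\bibitem{ten} J.E. Tener,
{\it Representation theory in chiral conformal field theory: from fields to
observables}, arXiv:1810.08168.

\end{thebibliography}

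\end{document}
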